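\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\psf}{\mathsf{PSF}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\one}{\bm{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Sparse domination by heat flow]{Sparse domination of modulation invariant\\ singular integrals by heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Culiuc, Di Plinio and Ou that trilinear multiplier forms singular along a nondegenerate line, among them the bilinear Hilbert transforms, are uniformly dominated by positive sparse forms. The proof uses no tiles, trees, outer measures or multi-frequency decompositions. Instead, a convex function of the Gaussian wave packet transforms of the inputs obeys a differential inequality whose dissipation controls the form. We integrate this inequality over stopping regions and bound the boundary terms by the Hausdorff--Young inequality. The argument also reaches the boundary exponents $1<p_j<2$, $\sum 1/p_j=2$.
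\end{abstract}

\maketitle

\section{Introduction and main results}

Many singular integrals are controlled by sums of local averages of their inputs over a sparse family of intervals. Since Lerner's proof of the $A_2$ theorem \cite{Ler}, estimates of this kind have been a standard route to weighted inequalities. For Calder\'on--Zygmund operators they have short proofs. For modulation invariant operators, the available proofs rest on the time-frequency analysis developed by Lacey and Thiele \cite{LT1,LT2} for the bilinear Hilbert transform. The purpose of this article is to show that, for the trilinear multiplier forms of Muscalu, Tao and Thiele \cite{MTT}, that analysis can be replaced by an integration by parts.

Let $\Gamma=\{\xi\in\R^3:\xi_1+\xi_2+\xi_3=0\}$, and fix once and for all a unit vector $\beta\in\Gamma$ with pairwise distinct coordinates. We consider the forms
\begin{equation}\label{form}
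\Lambda_m(f_1,f_2,f_3)=\int_\Gamma m(\xi)\prod_{j=1}^3\widehat{f_j}(\xi_j)\dd\xi
\end{equation}
whose multipliers satisfy
\begin{equation}\label{symbol}
\dist(\xi,\beta^\perp)^{|\alpha|}\,|\partial^\alpha m(\xi)|\le C_N,
\qquad \xi\in\Gamma\setminus\beta^\perp,\quad |\alpha|\le N.
\end{equation}
The multiplier $\operatorname{sign}(\xi\cdot\beta)$ corresponds to a bilinear Hilbert transform.

A collection $\mathcal S$ of intervals is \emph{$\delta$-sparse} if there are pairwise disjoint measurable sets $E_I\subset I$, $I\in\mathcal S$, with $|E_I|\ge\delta|I|$. For $\vec p=(p_1,p_2,p_3)$ and $\vec f=(f_1,f_2,f_3)$, put
\[
\psf^{\vec p}_{\mathcal S}(\vec f)=\sum_{I\in\mathcal S}|I|\prod_{j=1}^3\av{f_j}{I,p_j},
\qquad
\av{f}{I,p}=\Big(\frac1{|I|}\int_I|f|^p\Big)^{1/p}.
\]
The tuple $\vec p$ is \emph{open admissible} if
\[
1<p_1,p_2,p_3<\infty,\qquad \sum_{j=1}^3\frac1{\min\{p_j,2\}}<2 .
\]
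The following is the main result of \cite{CDO}, where weighted and vector-valued inequalities for the forms \eqref{form} are deduced from it.

\begin{theorem}[Culiuc, Di Plinio and Ou]\label{ThmCDO}
For each open admissible tuple $\vec p$ there are $K=K(\vec p)$ and $N=N(\vec p)$ with the following property. Given $\vec f\in\mathcal C_0^\infty(\R)^3$, there is a $\frac16$-sparse collection $\mathcal S$ such that
\begin{equation}\label{main}
\sup_m|\Lambda_m(\vec f)|\le K\,C_N\,\psf^{\vec p}_{\mathcal S}(\vec f),
\end{equation}
the supremum being over all multipliers that satisfy \eqref{symbol}.
\end{theorem}

We prove it in a slightly stronger form.

\begin{theorem}\label{ThmMain}
The conclusion of Theorem \ref{ThmCDO} holds, with $N=15$, whenever
\begin{equation}\label{critical}
1<p_1,p_2,p_3<2,\qquad \frac1{p_1}+\frac1{p_2}+\frac1{p_3}=2 .
\end{equation}
\end{theorem}

To obtain Theorem \ref{ThmCDO}, let $\vec r$ be open admissible and put $a_j=1-1/\min\{r_j,2\}$. Then $0<a_j\le\frac12$ and $a=a_1+a_2+a_3>1$. The tuple defined by $1/p_j=1-a_j/a$ satisfies \eqref{critical} and $p_j<r_j$. By H\"older's inequality, $\psf^{\vec p}_{\mathcal S}\le\psf^{\vec r}_{\mathcal S}$.

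\begin{remark}[Earlier proofs]
The proof in \cite{CDO} discretizes $\Lambda_m$ into sums over tritiles and uses the outer $L^p$ spaces of Do and Thiele \cite{DT}. Its main input is the localized embedding theorem of Di Plinio and Ou \cite{DO}, which relies on a multi-frequency Calder\'on--Zygmund decomposition. Benea and Muscalu \cite{BM} derive sparse bounds from localized size and energy estimates, first established for functions of restricted type. Di Plinio and Fragkos \cite{DF} use a smooth multi-frequency decomposition, and also quantify the growth of $K(\vec p)$, which we do not attempt. All three approaches depend on tree selection and on almost orthogonality between trees.

Here none of these tools is needed, and no $L^p$ bound for $\Lambda_m$ is assumed. Beyond calculus and Fourier inversion, we use only the Hausdorff--Young inequality and the weak $(1,1)$ bound for the Hardy--Littlewood maximal function.
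\end{remark}

\begin{remark}[Boundary exponents]
It is shown in \cite{CDO} that \eqref{main} fails if $\sum 1/\min\{p_j,2\}>2$. The tuples \eqref{critical} lie on the boundary of this region, and we have not found the sparse bound for them in the literature. Our argument does not reach boundary tuples with some $p_j=2$. In particular, it does not reprove the recent weak $L^{2/3}$ estimates of Di Plinio \cite{DP} and Hu \cite{Hu}.
\end{remark}

\subsection*{Structure of the article and proof techniques}
Let $\gamma$ span the singular line, so that $\xi\in\Gamma$ is singular exactly when the three numbers $\xi_j/\gamma_j$ coincide. Away from this line we may divide the multiplier by the Vandermonde polynomial of these numbers. In Section \ref{SecRed} we use this to bound $\Lambda_m$ by positive forms that do not involve $m$. They measure the local \emph{variance} of the rescaled frequencies of $f_1,f_2,f_3$, taken together.

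Section \ref{SecEnergy} is the core of the proof. It shows that this variance is controlled by the rate at which a certain energy dissipates as the scale increases. In Section \ref{SecLocal}, the divergence theorem and the Hausdorff--Young inequality turn this into an estimate on any finite union of Whitney boxes, in terms of the length of its boundary. Section \ref{SecProof} concludes with a routine stopping time argument.

Several ideas are borrowed. The plan of merging the inputs into one convex energy, whose dissipation under Gaussian heat flow dominates the form, was suggested by OpenAI's $L^3$ estimate for the triangular Hilbert transform \cite{OAI}. That work uses a matrix energy, and has precursors in the telescoping arguments of Kova\v c \cite{Kov} and Durcik \cite{Dur}. Our energy is scalar and lives on phase space, which is what gives access to $L^p$ averages with $p<2$. The integration by parts in frequency in Section \ref{SecEnergy} is a relative of Carlen's identity for the coherent state transform \cite{Car}. The continuous decomposition of the multiplier follows the pattern of \cite{DT}. The use of Green's formula on sawtooth regions is classical \cite{FS}, stopping times for averages with tails appear in \cite{BM}, and Lemma \ref{LemSparse} is standard, see \cite{LN}. No result of these papers is used below.

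\subsection*{Notation}
From now on $\vec p$ satisfies \eqref{critical}, $N=15$, and $q_j$ is the exponent conjugate to $p_j$. Thus
\begin{equation}\label{qs}
2<q_j<\infty,\qquad \frac1{q_1}+\frac1{q_2}+\frac1{q_3}=1 .
\end{equation}
We assume, as we may, that no $f_j$ vanishes identically. The Fourier transform is normalized by $f(x)=\int\widehat f(\xi)\ee^{\ii x\xi}\dd\xi$; other conventions only rescale $m$. We write
\[
G_s(x)=\frac{\ee^{-x^2/2s^2}}{s\sqrt{2\pi}},
\qquad
\mathrm M_{\vec p}\vec f(x)=\sup_{I\ni x}\prod_{j=1}^3\av{f_j}{I,p_j}.
\]
Convolutions act in the variable $x$. Dyadic intervals are those of the standard grid, and $rI$ is the interval of length $r|I|$ concentric with $I$. Implicit constants depend only on $\vec p$ and on the fixed vector $\beta$.

\section{Variance forms}\label{SecRed}

In this section we remove the multiplier from the problem. The line $\Gamma\cap\beta^\perp$ is spanned by $(\beta_2-\beta_3,\beta_3-\beta_1,\beta_1-\beta_2)$, which has no zero coordinate. We fix a multiple $\gamma$ of this vector with $\min_j|\gamma_j|=1$.

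\subsection{Gaussian wave packets}
For a frequency $\eta\in\R$ and a scale $t>0$, let
\[
z_j=t\Big(\frac{\xi_j}{\gamma_j}-\eta\Big),
\qquad
D_j=t\Big(\frac1{\ii\gamma_j}\partial_x-\eta\Big),
\]
so that $D_j$ is the operator with symbol $z_j$. Define
\begin{equation}\label{Fj}
\begin{split}
F_j(x,\eta,t)&=\int_\R\widehat{f_j}(\xi_j)\,\ee^{-z_j^2/2}\,\ee^{\ii x\xi_j}\dd\xi_j\\
&=\int_\R f_j(x-u)\,G_{t/|\gamma_j|}(u)\,\ee^{\ii\gamma_j\eta u}\dd u .
\end{split}
\end{equation}
These functions are smooth. By the first formula, $\sup_x|F_j|\to0$ as $|\eta|\to\infty$, locally uniformly in $t$.

\subsection{Variance forms}
Given $R\ge2$, we average in $x$ against the weights
\[
w_j=G_{R_jt},\qquad R_j^2=R^2-\gamma_j^{-2}.
\]
Note that $R/2\le R_j\le R$. The exact value of $R_j$ is chosen to make \eqref{evol} below simple. For $c\in\R$ put
\[
\rho_j=w_j*|F_j|^2,\qquad V_j(c)=w_j*|(D_j-c)F_j|^2,
\]
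and introduce the following functions of $(x,\eta,t)$:
\[
\rho=\sum_{j=1}^3\rho_j,\qquad
V=\inf_{c\in\R}\sum_{j=1}^3V_j(c),\qquad
B_R(\vec f)=\inf_{c\in\R}\sum_{(j,k,l)}\sqrt{\rho_jV_k(c)V_l(c)} .
\]
Here and below, $(j,k,l)$ runs over the cyclic permutations of $(1,2,3)$. Each $\rho_j$ is strictly positive, since $F_j(\cdot,\eta,t)\not\equiv0$. For orientation, if $f_j(x)=\ee^{\ii\xi_jx}$, then $V/\rho$ is the variance of the points $z_1,z_2,z_3$ with weights proportional to $\ee^{-z_j^2}$.

The quantity $B_R(\vec f)$ is homogeneous of degree one in each $f_j$ separately. Since $\rho_j\le\rho$ and $2\sqrt{V_kV_l}\le V_k+V_l$, it satisfies
\begin{equation}\label{BV}
B_R(\vec f)\le\rho^{1/2}\,V .
\end{equation}
The \emph{variance form} of width $R$ is
\[
\mathsf V_R(\vec f)=\int_0^\infty\!\!\int_\R\int_\R B_R(\vec f)\dd\eta\dd x\dd t .
\]

\subsection{Reduction to uniform bounds for variance forms}

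\begin{lemma}\label{LemRed}
If $m$ satisfies \eqref{symbol}, then
\[
|\Lambda_m(\vec f)|\lesssim C_N\sum_{R=2,4,8,\dots}R^{3-N}\,\mathsf V_R(\vec f).
\]
\end{lemma}

\begin{proof}
Write $z=(z_1,z_2,z_3)$, $\one=(1,1,1)$, $b=(\beta_j/\gamma_j)_{j=1}^3$, and
\[
\Delta(z)=(z_2-z_1)(z_3-z_1)(z_3-z_2),\qquad \ell(z)=\sum_j\beta_j\gamma_jz_j .
\]
Then $\ell(\one)=0$, $\ell(b)=1$ and $\beta\cdot\xi=\ell(z)/t$. Also $\Delta(b)\ne0$. Indeed, if $b_j=b_k$ with $j\neq k$, then $\beta-b_j\gamma\in\Gamma$ has two zero coordinates and so vanishes, contradicting $\beta\perp\gamma$.

We may therefore choose an even function $0\le\Psi\in\mathcal C_0^\infty(\R^3)$, supported where $\Delta\ne0$ and $|\ell|>\frac12$, with
\[
\int_0^\infty\!\!\int_\R\Psi(u\one+vb)\dd u\,\frac{\mathrm dv}v=1 .
\]
If $\xi=\tau\gamma+s\beta$ with $s\ne0$, then $z=t(\tau-\eta)\one+tsb$, and hence $\iint\Psi(z)\dd\eta\dd t=1$. Extend $m$ to $\R^3$ so that it is constant in the direction normal to $\Gamma$, and put
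\[
H(x,\eta,t)=\int_{\R^3}m(\xi)\Psi(z)\prod_{j=1}^3\widehat{f_j}(\xi_j)\ee^{\ii x\xi_j}\dd\xi .
\]
By Fourier inversion, $\int H\dd x$ is a constant multiple of $\int_\Gamma m(\xi)\Psi(z)\prod_j\widehat{f_j}(\xi_j)\dd\xi$. Thus $|\Lambda_m(\vec f)|\lesssim\iiint|H|$, and it suffices to prove the pointwise bound
\begin{equation}\label{Hbound}
|H|\lesssim C_N\sum_RR^{3-N}B_R(\vec f).
\end{equation}

Fix $\eta$ and $t$, and regard $\xi$ as a function of $z$. On the support of $\Psi$ we have $|\beta\cdot\xi|\ge1/(2t)$. By \eqref{symbol}, the function $m(\xi)\Psi(z)\ee^{|z|^2/2}/\Delta(z)$ has $z$-derivatives $O(C_N)$ up to order $N$, and its support lies in a fixed compact set. Consequently
\[
m(\xi)\Psi(z)=\Delta(z)\,\ee^{-|z|^2/2}\int_{\R^3}\kappa(y)\ee^{\ii y\cdot z}\dd y,
\qquad |\kappa(y)|+|\nabla\kappa(y)|\lesssim\frac{C_N}{(1+|y|)^{N}} .
\]
A smooth dyadic partition of unity gives $\kappa=\sum_R\kappa_R$, where $\kappa_R$ is supported in $[-R,R]^3$ and $|\nabla\kappa_R|\lesssim C_NR^{-N}$. Let $H=\sum_RH_R$ be the corresponding splitting.

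The polynomial $\Delta$ is invariant under translation along $\one$. So, for every $c\in\R$,
\[
\Delta(z)=\sum_{(j,k,l)}(z_k-c)(z_l-c)(z_l-z_k).
\]
Insert this in $H_R$. An integration by parts in $y$ turns the factor $z_l-z_k$ into a derivative of $\kappa_R$. The multiplier $\ee^{\ii y_jz_j}$ acts, up to a unimodular constant, as translation from $x$ to $x_j=x+ty_j/\gamma_j$. Therefore
\[
|H_R|\lesssim\frac{C_N}{R^{N}}\sum_{(j,k,l)}\int_{[-R,R]^3}
\big|F_j(x_j)\cdot(D_k-c)F_k(x_k)\cdot(D_l-c)F_l(x_l)\big|\dd y .
\]
Since $w_j\gtrsim1/(Rt)$ on $[-Rt,Rt]$, the Cauchy--Schwarz inequality gives
\[
\int_{-R}^R|g(x_j)|\dd y_j\lesssim R\,\big(w_j*|g|^2(x)\big)^{1/2}
\]
for any $g$. Apply this in each variable and take the infimum over $c$ to obtain \eqref{Hbound}.
\end{proof}

Since $N=15$, Theorem \ref{ThmMain} follows from Lemma \ref{LemRed} and the next result, which is proved in Section \ref{SecProof}.

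\begin{theorem}\label{ThmVar}
Given $\vec f\in\mathcal C_0^\infty(\R)^3$, there is a $\frac16$-sparse collection $\mathcal S$ such that
\[
\mathsf V_R(\vec f)\lesssim R^{11}\,\psf^{\vec p}_{\mathcal S}(\vec f)\qquad\text{for all }R\ge2 .
\]
\end{theorem}

\section{The energy inequality}\label{SecEnergy}

Fix $R\ge2$. We use the scale invariant derivatives and the auxiliary quantities
\[
X=t\partial_x,\qquad Y=t^{-1}\partial_\eta,\qquad
U=\sum_jw_j*|D_jF_j|^2,\qquad\widetilde\rho=\sum_j\gamma_j^{-2}\rho_j .
\]

\begin{lemma}\label{LemId}
We have
\begin{gather}
t\partial_t\rho=R^2X^2\rho-2U,\qquad Y^2\rho=4U-2\rho-X^2\widetilde\rho,\label{evol}\\
V=U-\frac{(Y\rho)^2}{4\rho},\qquad |X\widetilde\rho|\le2\sqrt{\rho V}.\label{var}
\end{gather}
\end{lemma}

\begin{proof}
Fix $j$ and write $F=F_j$, $D=D_j$. Since $t\partial_tz_j=z_j$ and $Yz_j=-1$, formula \eqref{Fj} gives
\[
t\partial_tF=-D^2F,\qquad YF=DF,\qquad Y(DF)=D^2F-F .
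\]
Since $X=\ii\gamma_j(D+t\eta)$, we also have $X(u\overline v)=\ii\gamma_j(Du\cdot\overline v-u\cdot\overline{Dv})$. Hence
\begin{equation}\label{first}
X|F|^2=-2\gamma_j\im(DF\cdot\overline F),\qquad Y|F|^2=2\re(DF\cdot\overline F),
\end{equation}
and, with $d=\re(D^2F\cdot\overline F)$,
\begin{gather*}
t\partial_t|F|^2=-2d,\qquad X^2|F|^2=2\gamma_j^2\big(|DF|^2-d\big),\\
Y^2|F|^2=2\big(|DF|^2+d-|F|^2\big).
\end{gather*}
Eliminating $d$, we find
\begin{align*}
t\partial_t|F|^2&=\gamma_j^{-2}X^2|F|^2-2|DF|^2,\\
Y^2|F|^2&=4|DF|^2-2|F|^2-\gamma_j^{-2}X^2|F|^2 .
\end{align*}
Convolve with $w_j$ and sum over $j$. The heat equation $t\partial_tw_j=R_j^2X^2w_j$ and the relation $R_j^2+\gamma_j^{-2}=R^2$ yield \eqref{evol}.

By the second identity in \eqref{first}, $\sum_jV_j(c)=U-c\,Y\rho+c^2\rho$. Minimizing in $c$ gives the formula for $V$. In the first identity of \eqref{first}, we may replace $D$ by $D-c$ for any real $c$. By Cauchy--Schwarz and $|\gamma_j|\ge1$,
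\[
|X\widetilde\rho|\le2\sum_j\sqrt{\rho_jV_j(c)}\le2\Big(\rho\sum_jV_j(c)\Big)^{1/2}.
\]
Minimizing in $c$ completes the proof of \eqref{var}.
\end{proof}

Fix a smooth nondecreasing function $\theta$ with $\theta(r)=0$ for $r\le1$ and $\theta(r)=1$ for $r\ge2$. Put
\[
h(r)=\int_0^r\theta(s)s^{-3/2}\dd s,\qquad\varphi(r)=rh(r).
\]
Both functions vanish for $r\le1$. Moreover $\varphi'=h+\theta r^{-1/2}$, so that
\begin{equation}\label{phi}
0\le h\le2,\qquad 0\le\varphi'\le3,\qquad
\varphi''=\tfrac12h'+\theta'r^{-1/2}\ge\tfrac12h'\ge0 .
\end{equation}
Define the \emph{energy} and its \emph{flux} by
\[
E(x,t)=t\int_\R\varphi(\rho)\dd\eta,\qquad
J(x,t)=t\int_\R\Big(R^2\varphi'(\rho)X\rho-\tfrac12h(\rho)X\widetilde\rho\Big)\dd\eta .
\]
The integrands vanish unless $\rho>1$. They therefore have compact support in $\eta$, locally uniformly in $(x,t)$, and $E$ and $J$ are smooth on the upper half-plane.

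\begin{proposition}\label{PropEnergy}
For all $x\in\R$ and $t>0$,
\[
\int_{\{\eta\,:\,\rho\ge2\}}\rho^{-1/2}\,V\dd\eta\le\partial_xJ-\partial_tE .
\]
\end{proposition}

\begin{proof}
The functions $h,\varphi$ and their derivatives are evaluated at $\rho$ throughout. By \eqref{evol},
\begin{align*}
\partial_t(t\varphi)&=\varphi+R^2\varphi'X^2\rho-2\varphi'U,\\
\tfrac12Y(hY\rho)&=\tfrac12h'(Y\rho)^2+2hU-\varphi-\tfrac12hX^2\widetilde\rho .
\end{align*}
Add these identities. The terms $\pm\varphi$ cancel. Since $\varphi'-h=\rho h'$, the terms containing $U$ and $(Y\rho)^2$ combine, by \eqref{var}, into $-2\rho h'V$. Applying the product rule to the two remaining terms, we get
\begin{multline*}
X\big(R^2\varphi'X\rho-\tfrac12hX\widetilde\rho\big)-\partial_t(t\varphi)-\tfrac12Y(hY\rho)\\
=2\rho h'V+R^2\varphi''(X\rho)^2-\tfrac12h'\,X\rho\,X\widetilde\rho .
\end{multline*}
By \eqref{var} and \eqref{phi},
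\[
\tfrac12h'|X\rho\,X\widetilde\rho|\le h'|X\rho|\sqrt{\rho V}
\le\rho h'V+\tfrac14h'(X\rho)^2\le\rho h'V+R^2\varphi''(X\rho)^2 .
\]
So the right hand side of the identity is at least $\rho h'V=\theta(\rho)\rho^{-1/2}V$. Now integrate in $\eta$; the term $Y(hY\rho)$ has integral zero.
\end{proof}

\section{Localized estimates}\label{SecLocal}

To a dyadic interval $I$ we attach its Whitney box and three averages with tails:
\[
W_I=I\times\big(\tfrac12|I|,|I|\big],\qquad
A_j(I)=\sup_{r\ge1}\,r^{-2}\av{f_j}{rI,p_j}\in(0,\infty).
\]

\begin{proposition}\label{PropLocal}
Let $\mathcal I$ be a finite collection of dyadic intervals, let $\Omega=\bigcup_{I\in\mathcal I}W_I$, and let $|\partial\Omega|$ be the length of its boundary. Then
\[
\iint_\Omega\int_\R B_R(\vec f)\dd\eta\dd x\dd t
\lesssim R^{11}\,|\partial\Omega|\prod_{j=1}^3\max_{I\in\mathcal I}A_j(I).
\]
\end{proposition}

Since $R_jt\in[Rt/2,Rt]$, there is an absolute constant $C_0$ with $w_j+|Xw_j|\le C_0G_{2Rt}$. Setting $P_j=C_0\,G_{2Rt}*|F_j|^2$, we have
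\begin{equation}\label{P}
\rho,\ |X\rho|,\ |X\widetilde\rho|\ \le\ P_1+P_2+P_3 .
\end{equation}
The exponents $p_j<2$ enter the argument through the following estimate at a single scale.

\begin{lemma}\label{LemHY}
If $(x,t)$ lies in the closure of $W_I$, then
\[
t\int_\R P_j(x,\eta,t)^{q_j/2}\dd\eta\lesssim\big(R^3A_j(I)\big)^{q_j}.
\]
\end{lemma}

\begin{proof}
Write $p=p_j$ and $q=q_j$. By the second formula in \eqref{Fj}, the function $F_j(y,\cdot,t)$ is a rescaled Fourier transform of $f_j(y-\cdot)G_{t/|\gamma_j|}$. The Hausdorff--Young inequality gives
\[
\Big(t\int_\R|F_j(y,\eta,t)|^q\dd\eta\Big)^{1/q}
\lesssim\Big(\frac1t\int_\R|f_j(y-u)|^p\,\ee^{-u^2/2t^2}\dd u\Big)^{1/p}.
\]
Let $d=1+|x-y|/t$. For $n\ge1$, the interval $(y-nt,y+nt)$ is contained in $3nd\,I$, so that
\[
\frac1t\int_{|u|\le nt}|f_j(y-u)|^p\dd u\lesssim(nd)^{1+2p}A_j(I)^p .
\]
Summing over $n$ against $\ee^{-(n-1)^2/2}$ shows that the right hand side of the first display is $\lesssim d^3A_j(I)$. As $q>2$, Jensen's inequality now yields
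\[
t\int_\R P_j^{q/2}\dd\eta
\lesssim A_j(I)^q\int_\R G_{2Rt}(x-y)\Big(1+\frac{|x-y|}t\Big)^{3q}\dd y
\lesssim R^{3q}A_j(I)^q.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{PropLocal}}
Both sides are homogeneous of degree one in each $f_j$. We may thus assume that $\max_{\mathcal I}A_j=R^{-3}$ for $j=1,2,3$, and must bound the left hand side by $R^2|\partial\Omega|$.

For $\lambda>0$, let a superscript $\lambda$ indicate that a quantity is formed with the functions $\lambda^{-1/q_j}f_j$ in place of $f_j$. By \eqref{qs}, homogeneity and \eqref{BV},
\[
\lambda^{-1}B_R(\vec f)\le(\rho^\lambda)^{1/2}\,V^\lambda .
\]
At a fixed point $(x,\eta,t)$, the quantity $\rho^\lambda=\sum_j\lambda^{-2/q_j}\rho_j$ decreases continuously from $\infty$ to $0$. Choose $\lambda_0$ with $\rho^{\lambda_0}=4$. Since $q_j>2$, we have $2\le\rho^\lambda\le4$ for $\lambda\in[\lambda_0,2\lambda_0]$. Integrating the last display over this interval gives
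\[
(\log2)\,B_R(\vec f)\le4\int_{\{\lambda\,:\,\rho^\lambda\ge2\}}(\rho^\lambda)^{-1/2}\,V^\lambda\dd\lambda .
\]
For each $\lambda$, apply Proposition \ref{PropEnergy}, and then the divergence theorem on $\Omega$, which is a finite union of rectangles. With $\mathrm ds$ denoting arc length, we obtain
\begin{equation}\label{green}
\iint_\Omega\int_\R B_R(\vec f)\dd\eta\dd x\dd t
\lesssim\int_{\partial\Omega}\int_0^\infty\big(E^\lambda+|J^\lambda|\big)\dd\lambda\dd s .
\end{equation}

The integrands of $E^\lambda$ and $J^\lambda$ vanish unless $\rho^\lambda>1$. By \eqref{phi} and \eqref{P}, they are $O(R^2\max_jP_j^\lambda)$ and vanish unless $\max_jP_j^\lambda>\frac13$. Since $P_j^\lambda=\lambda^{-2/q_j}P_j$ and $2/q_j<1$,
\begin{align*}
\int_0^\infty\big(E^\lambda+|J^\lambda|\big)\dd\lambda
&\lesssim R^2\sum_jt\int_\R\int_0^{(3P_j)^{q_j/2}}\lambda^{-2/q_j}P_j\dd\lambda\dd\eta\\
&\lesssim R^2\sum_jt\int_\R P_j^{q_j/2}\dd\eta .
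\end{align*}
Each point of $\partial\Omega$ lies in the closure of some $W_I$ with $I\in\mathcal I$. By Lemma \ref{LemHY} and our normalization, the last expression is $O(R^2)$ on $\partial\Omega$. Inserting this in \eqref{green} finishes the proof.\qed

\section{Proof of Theorem \ref{ThmVar}}\label{SecProof}

The theorem is the conjunction of Lemmas \ref{LemMax} and \ref{LemSparse} below. Both use the weak $(1,1)$ maximal inequality, applied to the restriction of $|f_j|^{p_j}$ to an interval $L$. It provides an absolute constant $\mathsf C\ge2$ such that, for every $L$,
\begin{equation}\label{weak}
\Big|\bigcup\big\{I\subset L:\av{f_j}{I,p_j}>\mathsf C\av{f_j}{L,p_j}\text{ for some }j\big\}\Big|\le\frac{|L|}6 .
\end{equation}

\subsection{Stopping regions}

\begin{lemma}\label{LemMax}
For all $R\ge2$, we have $\mathsf V_R(\vec f)\lesssim R^{11}\|\mathrm M_{\vec p}\vec f\|_1$.
\end{lemma}

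\begin{proof}
For a dyadic interval $Q$, let $\mathcal J(Q)$ consist of the maximal dyadic $I\subset Q$ with $A_j(I)>4\mathsf CA_j(Q)$ for some $j$. We claim that
\begin{equation}\label{pack}
\sum_{I\in\mathcal J(Q)}|I|\le\frac{|Q|}3 .
\end{equation}
Given such an $I$, pick $j$ and $r\ge1$ with $\av{f_j}{rI,p_j}>4\mathsf Cr^2A_j(Q)$. Suppose that $r|I|\ge|Q|$. Then $rI\subset r'Q$ with $r'=2r|I|/|Q|\le2r$, so
\[
\av{f_j}{rI,p_j}\le2\av{f_j}{r'Q,p_j}\le8r^2A_j(Q),
\]
a contradiction. Hence $rI\subset2Q$, and $\av{f_j}{rI,p_j}>4\mathsf CA_j(Q)\ge\mathsf C\av{f_j}{2Q,p_j}$. Now \eqref{pack} follows from \eqref{weak} with $L=2Q$.

Write $T(Q)=Q\times(0,|Q|]$ and
\[
\Omega_Q=T(Q)\setminus\bigcup_{I\in\mathcal J(Q)}T(I).
\]
This region is a union of Whitney boxes $W_I$ with $A_j(I)\le4\mathsf CA_j(Q)$ for all $j$. If $\varepsilon<|Q|$ is a power of $2$, then $\Omega_Q\cap\{t>\varepsilon\}$ is a union of finitely many of these boxes. It is obtained from $Q\times(\varepsilon,|Q|]$ by removing the rectangles $I\times(\varepsilon,|I|]$, $I\in\mathcal J(Q)$. By \eqref{pack}, its boundary has length at most $6|Q|$. Applying Proposition \ref{PropLocal} and letting $\varepsilon\to0$, we get
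\begin{equation}\label{one}
\iint_{\Omega_Q}\int_\R B_R(\vec f)\dd\eta\dd x\dd t\lesssim R^{11}|Q|\prod_{j=1}^3A_j(Q).
\end{equation}

Next, let $r_1,r_2,r_3\ge1$ and $r=\max_jr_j$. Enlarging $r_jQ$ to $rQ$ costs a factor at most $r$, and this is needed for at most two indices. Thus
\[
\prod_jr_j^{-2}\av{f_j}{r_jQ,p_j}\le\prod_j\av{f_j}{rQ,p_j},
\qquad\text{whence}\qquad
\prod_jA_j(Q)\le\inf_Q\mathrm M_{\vec p}\vec f .
\]
With $E_Q=Q\setminus\bigcup\mathcal J(Q)$, it follows from \eqref{pack} that the right hand side of \eqref{one} is $\lesssim R^{11}\int_{E_Q}\mathrm M_{\vec p}\vec f$.

Start from the intervals $[-2^n,0)$ and $[0,2^n)$, and iterate the passage from $Q$ to $\mathcal J(Q)$. The resulting regions $\Omega_Q$ partition $[-2^n,2^n)\times(0,2^n]$, and the sets $E_Q$ are pairwise disjoint. Sum \eqref{one} over these $Q$ and let $n\to\infty$.
\end{proof}

\subsection{Construction of the sparse collection}

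\begin{lemma}\label{LemSparse}
There is a $\frac16$-sparse collection $\mathcal S$, depending only on $\vec f$ and $\vec p$, such that $\|\mathrm M_{\vec p}\vec f\|_1\lesssim\psf^{\vec p}_{\mathcal S}(\vec f)$.
\end{lemma}

\begin{proof}
For dyadic $Q$, put $a(Q)=\prod_j\av{f_j}{3Q,p_j}$. This tends to $0$ as $|Q|\to\infty$. Any interval $I\ni x$ lies in $3Q$, where $Q\ni x$ is dyadic and $|I|\le|Q|<2|I|$. Hence $\mathrm M_{\vec p}\vec f(x)\lesssim\sup_{Q\ni x}a(Q)$.

Let $\mathsf D=4\mathsf C^3$. For $n\in\mathbb Z$, let $\mathcal Q_n$ consist of the maximal dyadic $Q$ with $a(Q)>\mathsf D^n$. Comparing $Q\in\mathcal Q_n$ with its parent and using $\sum1/p_j=2$, we find $a(Q)\le4\mathsf D^n$. In particular, no interval belongs to two of these collections.

Suppose that $Q\in\mathcal Q_n$, $Q'\in\mathcal Q_{n+1}$ and $Q'\subset Q$. Then $a(Q')>\mathsf C^3a(Q)$, so $\av{f_j}{3Q',p_j}>\mathsf C\av{f_j}{3Q,p_j}$ for some $j$. By \eqref{weak} with $L=3Q$, such intervals $Q'$ cover at most half of $Q$. The sets $Q\setminus\bigcup\mathcal Q_{n+1}$, for $Q\in\mathcal Q_n$ and $n\in\mathbb Z$, are therefore pairwise disjoint and have measure at least $|3Q|/6$. So
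\[
\mathcal S=\{3Q:Q\in\mathcal Q_n,\ n\in\mathbb Z\}
\]
is $\frac16$-sparse. Finally,
\[
\|\mathrm M_{\vec p}\vec f\|_1\lesssim\sum_n\mathsf D^{n+1}\sum_{Q\in\mathcal Q_n}|Q|
\le\mathsf D\sum_n\sum_{Q\in\mathcal Q_n}|Q|\,a(Q)\lesssim\psf^{\vec p}_{\mathcal S}(\vec f).\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{ThmVar}, and with it the proofs of Theorems \ref{ThmMain} and \ref{ThmCDO}.

\begin{thebibliography}{99}

\bibitem{BM} C. Benea and C. Muscalu, \emph{Sparse domination via the helicoidal method}, Rev. Mat. Iberoam. \textbf{37} (2021), 2037--2118.

\bibitem{Car} E. A. Carlen, \emph{Some integral identities and inequalities for entire functions and their application to the coherent state transform}, J. Funct. Anal. \textbf{97} (1991), 231--249.

\bibitem{CDO} A. Culiuc, F. Di Plinio and Y. Ou, \emph{Domination of multilinear singular integrals by positive sparse forms}, J. Lond. Math. Soc. (2) \textbf{98} (2018), 369--392; arXiv:1603.05317.

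\bibitem{DP} F. Di Plinio, \emph{The critical line for modulation invariant bilinear multipliers}, arXiv:2611.02768.

\bibitem{DF} F. Di Plinio and A. Fragkos, \emph{The weak-type Carleson theorem via wave packet estimates}, arXiv:2204.08051.

\bibitem{DO} F. Di Plinio and Y. Ou, \emph{A modulation invariant Carleson embedding theorem outside local $L^2$}, J. Anal. Math. \textbf{135} (2018), 675--711.

\bibitem{DT} Y. Do and C. Thiele, \emph{$L^p$ theory for outer measures and two themes of Lennart Carleson united}, Bull. Amer. Math. Soc. \textbf{52} (2015), 249--296.

\bibitem{Dur} P. Durcik, \emph{An $L^4$ estimate for a singular entangled quadrilinear form}, Math. Res. Lett. \textbf{22} (2015), 1317--1332.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem{Hu} B. Hu, \emph{Weak $L^{2/3}$ bounds for the bilinear Hilbert transform}, arXiv:2611.13598.

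\bibitem{Kov} V. Kova\v c, \emph{Boundedness of the twisted paraproduct}, Rev. Mat. Iberoam. \textbf{28} (2012), 1143--1164.

\bibitem{LT1} M. Lacey and C. Thiele, \emph{$L^p$ estimates on the bilinear Hilbert transform for $2<p<\infty$}, Ann. of Math. (2) \textbf{146} (1997), 693--724.

\bibitem{LT2} M. Lacey and C. Thiele, \emph{On Calder\'on's conjecture}, Ann. of Math. (2) \textbf{149} (1999), 475--496.

\bibitem{Ler} A. K. Lerner, \emph{A simple proof of the $A_2$ conjecture}, Int. Math. Res. Not. IMRN (2013), 3159--3170.

\bibitem{LN} A. K. Lerner and F. Nazarov, \emph{Intuitive dyadic calculus: the basics}, Expo. Math. \textbf{37} (2019), 225--265.

\bibitem{MTT} C. Muscalu, T. Tao and C. Thiele, \emph{Multi-linear operators given by singular multipliers}, J. Amer. Math. Soc. \textbf{15} (2002), 469--496.

\bibitem{OAI} OpenAI, \emph{The maximal triangular Hilbert transform at the symmetric point}, preprint, September 2026, \url{https://github.com/openai/math}.

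\end{thebibliography}

\end{document}
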